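# Global suppression of transversal instabilities and spiral turbulence by curvature feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plane waves in an excitable medium with a rapidly diffusing inhibitor can fold, break and give way to spiral turbulence. Simulations by Molnos, Löber, Totz and Engel indicate that feedback proportional to the curvature of the wave front can undo this. Here we let the feedback act on all isoconcentration lines of the activator and prove suppression for the full FitzHugh-Nagumo equations, with no restriction on the size of the initial data. In a channel Ω paced at one end, every solution becomes planar exponentially fast once the gain exceeds (M|Ω|)², where M is the largest slope of the activator kinetics. This threshold does not involve the inhibitor. In a ring, a sufficiently large gain flattens every solution whose transversal mean keeps a prescribed amplitude. Planar solutions are left unchanged. A regularised form of the feedback stabilises plane waves with a gain independent of the channel width and, at negative gain, destabilises solitary pulses.

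## 1. Introduction

Moving interfaces coupled to a diffusing field often lose their flat shape, as solidification fronts and flames do. In activator-inhibitor media this happens when the inhibitor spreads sufficiently fast [2]. Close to onset the wave develops folds. Far from onset it breaks into rotating segments which fill the medium [3].

The mathematical theory mostly concerns a neighbourhood of the plane wave. Carter et al. [4] give criteria for the long-wave instability in singularly perturbed systems. Kapitula [5] and, for general diffusion matrices and nonlocalised perturbations, de Rijk and van Winden [6] show that spectral stability implies nonlinear stability.

Several control schemes are available. Smagina and Sheintuch [7] design feedback for planar fronts and pulses from linearised or reduced models. Löber, Martens and Engel [8] shape waves by means of approximate equations of motion. Rigorous schemes such as finite-parameter feedback [9] and funnel control [10] steer the medium, or its output, towards a reference supplied in advance. The scheme of Molnos et al. [1] needs no reference, since it modulates the excitation threshold according to the curvature of one isoconcentration line. Their eikonal argument predicts a change of sign of the curvature coefficient, and a simulation shows spiral turbulence giving way to a plane wave. That argument applies only to weakly curved fronts. We know of no proof that curvature feedback suppresses spiral turbulence.

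In this paper we give such a proof for the feedback that uses the curvature of every isoconcentration line. The main results, Theorems 1 and 2, allow arbitrary initial data, any ratio of diffusion coefficients and any ratio of time scales. They resemble the theorem of Conway, Hoff and Smoller [11] that large diffusion makes solutions homogeneous. Curvature feedback, however, adds diffusion only along the level lines of the unknown solution, which may be closed, wound up or arbitrarily long. The main new step, Lemma 2, shows that this degenerate diffusion nevertheless controls the transversal gradient.

## 2. Theory

### 2.1. Model

We consider the controlled FitzHugh-Nagumo system

$$u_t=\Delta u+f(u)-v+\beta K[u],\qquad v_t=\sigma\Delta v+\epsilon(k_gu-v) \tag{1}$$

on $\Omega=(0,\ell)\times(0,L)$, with $\sigma,\epsilon,k_g>0$. The function $f$ is globally Lipschitz and $f'\le M$, where $M>0$. The piecewise-linear kinetics of [1] has $M=k_f$.

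The walls $y=0,L$ carry no-flux conditions. In the $x$-direction we use one of two geometries.

* **Paced channel.** The inlet value $u(0,y,t)=g(t)$ is prescribed, with arbitrary $g\in C^1[0,\infty)$. All remaining conditions are no-flux.
* **Ring.** Both fields are periodic, as in [1].

We call $u\in H^2(\Omega)$ *admissible* if it satisfies the boundary conditions of the activator, with some constant inlet value in the paced case. Admissible trigonometric polynomials are $H^2$-dense among such functions, by reflection and Fourier expansion.

A *solution* is a pair in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$, for every $T$, that satisfies the boundary conditions and solves (1) almost everywhere. Appendix A shows that solutions exist for $\beta>-1$ and all compatible $H^1$ data. Theorems 1 and 2 hold for every solution, so uniqueness is not needed. We write $\|\cdot\|$ for the $L^2$ norm and $\bar u$ for the mean over $y$.

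### 2.2. Feedback by the curvature field

Fix $\eta\ge0$ and set

$$\tau=(-u_y,u_x),\qquad \rho^2=|\nabla u|^2+\eta^2,\qquad S=D^2u .$$

The feedback is

$$K[u]=A:S,\qquad A=\frac{\tau\otimes\tau+\eta^2\,\mathbf e_y\otimes\mathbf e_y}{\rho^2}, \tag{2}$$

where $A:S=\operatorname{tr}(AS)$. Where $\rho=0$ we put $A=\mathbf e_y\otimes\mathbf e_y$. This choice is immaterial, because $S=0$ almost everywhere on $\{\nabla u=0\}$. The matrix $A$ is nonnegative and has trace one.

The case of principal interest is $\eta=0$. Then

$$K[u]=-|\nabla u|\,\kappa,\qquad \kappa=-\nabla\cdot\frac{\nabla u}{|\nabla u|},$$

which is the level set curvature operator of Osher and Sethian [12]. It has no preferred direction and contributes exactly $-\beta\kappa$ to the normal velocity of each isoconcentration line. On the branch $f=k_f(u-a)$ it amounts to raising the threshold $a$ by $\beta|\nabla u|\kappa/k_f$. A positive $\eta$ smooths the law at critical points of $u$. For every $\eta$, the feedback vanishes on functions independent of $y$.

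For $\eta>0$ we can linearise about a nonconstant plane wave $(U,V)(\xi)$, $\xi=x-ct$. Whenever we do so, we assume that $f$ is $C^1$ apart from finitely many kinks, and that $U'\neq0$ wherever $U$ takes a kink value. On the wave, $A=\mathbf e_y\otimes\mathbf e_y$, and $A_{11}=u_y^2/\rho^2$ is quadratic in the perturbation. Hence $K$ linearises to $\partial_y^2$, and modes with transversal wave number $k$ evolve under

$$\mathcal L_k=\begin{pmatrix}\mathcal H-(1+\beta)k^2&-1\\ \epsilon k_g&\mathcal G-\sigma k^2\end{pmatrix},\qquad
\begin{aligned}\mathcal H&=\partial_\xi^2+c\partial_\xi+f'(U),\\ \mathcal G&=\sigma\partial_\xi^2+c\partial_\xi-\epsilon .\end{aligned} \tag{3}$$

### 2.3. Evolution equation for the transversal energy

Although $K$ is not in divergence form, it is dissipative for each component of the gradient. The reason is the classical fact that Jacobians are null Lagrangians [13]. Closely related planar identities underlie the regularity theory of the infinity-Laplacian [14] and the normalised $p$-Laplacian [15].

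**Lemma 1.** *Let $u$ be admissible, and let $A,B$ be any bounded Borel functions of $\nabla u$ with values in the symmetric $2\times2$ matrices. Then*

$$\int_\Omega(A:S)(B:S)=\int_\Omega\operatorname{tr}(BSAS).$$

*Proof.* Expanding both integrands shows that their difference is $h(\nabla u)\det S$, where

$$h=A_{11}B_{22}+A_{22}B_{11}-2A_{12}B_{12}.$$

The map $h\mapsto\int h(\nabla u)\det S$ is integration against a finite signed measure on $\mathbb R^2$. It therefore suffices to show that it vanishes for $h\in C_c^\infty$. By density we may also take $u$ to be a trigonometric polynomial. With $H(p,w)=\int_0^ph(s,w)\,ds$,

$$h(\nabla u)\det S=\partial_x\big(H(\nabla u)u_{yy}\big)-\partial_y\big(H(\nabla u)u_{xy}\big).$$

The boundary terms vanish, since $u_{xy}=0$ on the walls, $u_{yy}=0$ at the inlet and $H(\nabla u)=0$ at the outlet. In the ring the end terms cancel. ∎

From now on $A$ is the matrix (2). Lemma 1 gives

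$$\int K[u]\,u_{yy}=D_y:=\int\nabla u_y\cdot A\nabla u_y,\qquad \int K[u]\,u_{xx}=D_x:=\int\nabla u_x\cdot A\nabla u_x .$$

It also gives $\int\Delta u\,u_{yy}=\|\nabla u_y\|^2$ and $\|S\|=\|\Delta u\|$. Define the transversal energy and the activator dissipation by

$$E=\|u_y\|^2+\frac{\|v_y\|^2}{\epsilon k_g},\qquad Q=\|\nabla u_y\|^2+\beta D_y .$$

Multiply the two equations (1) by $-u_{yy}$ and $-v_{yy}/(\epsilon k_g)$, integrate and add. The coupling terms cancel, and the pacing does not contribute because $\int u_{yy}=0$. Thus, for almost every $t$,

$$\tfrac12\dot E=-Q+\int f'(u)u_y^2-\frac{\sigma\|\nabla v_y\|^2+\epsilon\|v_y\|^2}{\epsilon k_g}.$$

In particular,

$$\tfrac12\dot E+\epsilon E\le(M+\epsilon)\|u_y\|^2-Q. \tag{4}$$

### 2.4. An inequality on cross-sections

We need a lower bound for $Q$ that grows with $\beta$, whatever the shape of the level lines. For admissible $u$, put $w=u_y$ and

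$$e(x)=\int_0^Lw^2dy,\qquad N(x)^2=\int_0^L|\nabla w|^2dy,\qquad d(x)^2=\int_0^L\nabla w\cdot A\nabla w\,dy .$$

The function $e$ is absolutely continuous. For almost every $x$, the gradient $\nabla u(x,\cdot)$ belongs to $H^1(0,L)$ and $w$ vanishes at both ends. Let $\rho_+(x)$ and $\rho_-(x)$ be the maximum and minimum of $\rho$ on this cross-section. We call the cross-section *regular* if $0<\rho_+\le2\rho_-$.

**Lemma 2.** *For every $\eta\ge0$ and almost every $x$:*

(a) *on a regular cross-section, $\sqrt e\le(2L/\pi)\,d$;*

(b) *on any other cross-section, $\rho_+\le2\sqrt L\,N$;*

(c) *in both cases, $|e'|\le2LNd$.*

*Proof.* Set $J=\tau\cdot\nabla w=u_xw_y-ww_x$ and $j=(\nabla w\cdot A\nabla w)^{1/2}$, so that

$$\rho^2j^2=J^2+\eta^2w_y^2 .$$

We repeatedly use $\partial_yu_x=w_x$.

(a) Differentiation gives

$$\partial_y\frac w\rho=\frac{u_xJ+\eta^2w_y}{\rho^3}.$$

By the Cauchy-Schwarz inequality, the numerator is at most $(u_x^2+\eta^2)^{1/2}\rho j\le\rho^2j$ in modulus. Hence $|\partial_y(w/\rho)|\le j/\rho_-$. Since $w/\rho$ vanishes at both walls, Poincaré's inequality yields

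$$\sqrt e\le\rho_+\|w/\rho\|_{L^2(0,L)}\le\frac{\rho_+}{\rho_-}\,\frac L\pi\,d\le\frac{2L}\pi\,d .$$

(b) We have $|\rho_y|\le|\partial_y\nabla u|=|\nabla w|$. Therefore $\rho_+\le2(\rho_+-\rho_-)\le2\sqrt L\,N$.

(c) An integration by parts in $y$ gives two expressions for the derivative,

$$e'=2\int_0^Lww_x\,dy=-\int_0^LJ\,dy .$$

On a regular cross-section, the first expression and (a) give $|e'|\le2\sqrt e\,N\le(4/\pi)LNd$. Otherwise the second expression, the bound $|J|\le\rho j$ and (b) give $|e'|\le\rho_+\sqrt L\,d\le2LNd$. ∎

Since $e\le\min e+\int_0^\ell|e'|\,dx$, part (c) implies, for $\beta>0$,

$$\|u_y\|^2\le\ell\min_x e+2|\Omega|\,\|\nabla u_y\|\sqrt{D_y}\le\ell\min_xe+\frac{|\Omega|}{\sqrt\beta}\,Q. \tag{5}$$

A single flat cross-section thus suffices to make the feedback effective in the whole channel.

## 3. Results

We first record two consequences of (3) for plane waves. They rest on familiar mechanisms: anisotropic diffusion changes transversal stability [16], and equal diffusion coefficients exclude transversal instabilities [5, 6]. Sections 3.3–3.5 contain the global results.

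### 3.1. Excitation of transversal instabilities

**Proposition 1.** *Let $\eta>0$ and $0<\sigma\le2$. Let $f$ be $C^1$ near $0$, with $f(0)=0$ and $f'(0)<0$. For every solitary pulse on the line with $c\ge0$ and $(U,V)\to(0,0)$ as $|\xi|\to\infty$, there are $\mu_0,k_0>0$ such that $\mathcal L_k$ has an $L^2$ eigenvalue with positive real part whenever*

$$k\ge k_0,\qquad 0<1+\beta\le\frac{\mu_0}{2k^2}.$$

The proof is in Appendix B. Taking $k=n\pi/L$ with $n$ large, we see that the pulse can be made spectrally unstable in an infinite channel of any width, while (1) remains parabolic.

### 3.2. Suppression of transversal instabilities

**Proposition 2.** *Let $\eta>0$, and consider a plane wave in the ring that is stable in one dimension: zero is an algebraically simple eigenvalue of $\mathcal L_0$, and all other eigenvalues have negative real part. Suppose that*

$$\beta=\sigma-1\qquad\text{or}\qquad1+\beta>ML^2/\pi^2 .$$

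*Then the wave is stable in $W^{2-2/q,q}$, $q>4$, and nearby solutions in this class converge exponentially to one of its translates.*

*Proof.* Let $k=n\pi/L$ with $n\ge1$. In the first case $\mathcal L_k=\mathcal L_0-\sigma k^2$ is stable. In the second, an eigenfunction $(\phi,\psi)$ with eigenvalue $\lambda$ satisfies

$$\operatorname{Re}\lambda\Big(\|\phi\|^2+\frac{\|\psi\|^2}{\epsilon k_g}\Big)\le\big(M-(1+\beta)k^2\big)\|\phi\|^2-\frac{\|\psi\|^2}{k_g}<0 .$$

The full linearisation has compact resolvent. Its spectrum therefore consists of the simple eigenvalue zero and stable eigenvalues.

We apply Theorem 2.1 of Prüss, Simonett and Zacher [17]. It concerns $\dot z+\mathsf A(z)z=\mathsf F(z)$, where $(\mathsf A,\mathsf F)$ is $C^1$ from an open subset of $X_\gamma=(X_0,X_1)_{1-1/q,q}$ to $\mathcal B(X_1,X_0)\times X_0$, and $\mathsf A(z_*)$ has maximal $L^q$-regularity at an equilibrium $z_*$. Suppose that the nearby equilibria form a finite-dimensional $C^1$ manifold whose tangent space is the kernel of the linearisation, that zero is semisimple, and that the remaining spectrum is stable. Then $z_*$ is stable in $X_\gamma$, and nearby solutions converge exponentially to equilibria.

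Work in the comoving frame, reflect in $y$, and take the even functions in $X_0=L^q$ and $X_1=W^{2,q}$ on the resulting torus. Then $X_\gamma\subset C^1$, and $A$ is smooth in $\nabla u$. The map $u\mapsto f(u)\in L^q$ is $C^1$ near $U$ by dominated convergence, because functions $C^1$-close to $U$ take kink values only on null sets. At the wave the principal part is diagonal and elliptic with constant coefficients, so it has maximal regularity. The translates of the wave form a $C^1$ curve in $X_1$, since $U,V\in W^{3,\infty}$. As zero is simple, the implicit function theorem excludes other nearby equilibria. All hypotheses hold. ∎

For the value $\sigma=2.1$ used in [1], the gain $\beta=1.1$ thus suffices at every channel width.

### 3.3. Suppression of spiral turbulence in a paced channel

**Theorem 1.** *Consider the paced channel with any $\eta\ge0$, any $\sigma,\epsilon,k_g>0$ and any pacing $g$. If*

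$$\beta>(M|\Omega|)^2,$$

*then every solution of (1) satisfies*

$$E(t)\le E(0)\,\mathrm e^{-2\alpha t},\qquad\alpha=\min\Big\{\frac{\sqrt\beta}{|\Omega|}-M,\ \epsilon\Big\}>0 .$$

*Proof.* The inlet value does not depend on $y$, so $e(0)=0$. Inequality (5) becomes

$$Q\ge\frac{\sqrt\beta}{|\Omega|}\,\|u_y\|^2. \tag{6}$$

Inserting this into (4) gives

$$\tfrac12\dot E\le-\Big(\frac{\sqrt\beta}{|\Omega|}-M\Big)\|u_y\|^2-\epsilon\,\frac{\|v_y\|^2}{\epsilon k_g}\le-\alpha E. \qquad\blacksquare$$

By Poincaré's inequality,

$$\|u-\bar u\|^2+\frac{\|v-\bar v\|^2}{\epsilon k_g}\le\frac{L^2}{\pi^2}E. \tag{7}$$

Folds, spirals and turbulent states therefore all decay, at a rate independent of the state in which the feedback is switched on.

For $\beta\ge1$, inequality (6) is sharp up to a constant among bounds that involve only the area. Indeed, take $u=\sin(\pi x/2\ell)\,(1+s\cos(\pi y/L))$ and let $s\to0$. Dominated convergence gives

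$$\frac{Q}{\|u_y\|^2}\to\frac{\pi^2}{4\ell^2}+\frac{(1+\beta)\pi^2}{L^2},$$

which equals $\pi^2\sqrt{1+\beta}/|\Omega|$ when $L=2\ell\sqrt{1+\beta}$.

### 3.4. Suppression of spiral turbulence in a ring

A ring has no cross-section that is flat from the outset. Moreover, for $\eta=0$ the feedback also vanishes on solutions that depend on $y$ alone. The pattern itself must therefore select the direction. We measure its longitudinal amplitude by

$$\Theta(t)=\max_x\bar u(x,t)-\min_x\bar u(x,t).$$

We also assume that $f'\le0$ outside $[0,1]$, as is the case in [1].

**Theorem 2.** *For every $\theta>0$ there is $\beta_0=\beta_0(\theta,M,\epsilon,\ell,L)$ such that, for $\beta\ge\beta_0$ and $0\le\eta\le1$, every solution in the ring has the following properties.*

(i) *It eventually varies in essentially one direction at a time:*

$$\limsup_{t\to\infty}\int_t^{t+1}\min\{\|u_x\|^2,\|u_y\|^2\}\,dt'\le\theta .$$

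(ii) *If $\Theta(t)\ge\theta$ for all large $t$, then $E(t)=O(\mathrm e^{-2\epsilon t})$.*

*Proof. Step 1: bounds independent of the gain.* Let $W=\|\nabla u\|^2+\|\nabla v\|^2/(\epsilon k_g)$. The calculation of section 2.3, applied in both directions, gives

$$\tfrac12\dot W+\|\Delta u\|^2+\beta(D_x+D_y)+\frac{\|\nabla v\|^2}{k_g}\le M\int_{\{0<u<1\}}|\nabla u|^2 .$$

Let $\Pi u$ be $u$ truncated to $[0,1]$. The right-hand side equals

$$-M\int(\Pi u-\tfrac12)\Delta u\le\tfrac12\|\Delta u\|^2+\tfrac18M^2|\Omega| .$$

Now use $\|\nabla u\|\le C(\ell,L)\|\Delta u\|$ and Gronwall's inequality. There is $C_0=C_0(M,\epsilon,\ell,L)$ such that, for all large $t$,

$$W(t)\le C_0,\qquad\int_t^{t+1}\big(\|\Delta u\|^2+\beta(D_x+D_y)\big)\,dt'\le C_0. \tag{8}$$

*Step 2: states of small dissipation are nearly one-dimensional.* We claim that for all $C_1,\zeta>0$ there is $\omega>0$ such that, for admissible $u$ and $\eta\in[0,1]$,

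$$\|\Delta u\|^2\le C_1,\quad D_x+D_y\le\omega\quad\Longrightarrow\quad\min\{\|u_x\|^2,\|u_y\|^2\}\le\zeta. \tag{9}$$

If not, there is a sequence of counterexamples with $D_x+D_y\to0$. After subtracting means, a subsequence converges weakly in $H^2$ and strongly in $H^1$. Along it,

$$\|S\tau\|_{L^1}\le\|\rho\|\,(D_x+D_y)^{1/2}\to0 .$$

The limit $u$ is admissible, has $\|u_x\|^2,\|u_y\|^2\ge\zeta$, and satisfies $\tau\cdot\nabla u_x=\tau\cdot\nabla u_y=0$. Since $\nabla\cdot\tau=0$,

$$\nabla\cdot\big(y\,u_xu_y^2\,\tau\big)=u_x^2u_y^2 .$$

The product rule is legitimate because $H^1\subset L^q$ for all finite $q$. The vector field vanishes on the walls and is periodic in $x$, so integration gives $u_xu_y=0$ almost everywhere. It follows that

$$\partial_x(u_y^2)=\partial_y(u_xu_y)-\tau\cdot\nabla u_y=0,\qquad\partial_y(u_x^2)=\partial_x(u_xu_y)+\tau\cdot\nabla u_x=0 .$$

Thus $u_y^2$ depends only on $y$, and $u_x^2$ only on $x$. Hence $\|u_x\|^2\|u_y\|^2=|\Omega|\int u_x^2u_y^2=0$, a contradiction.

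*Step 3: proof of (i).* By (8), the hypotheses of (9) fail on a subset of $[t,t+1]$ of measure at most $C_0/C_1+C_0/(\beta\omega)$. On that subset the integrand in (i) is at most $C_0$. The integral is therefore bounded by

$$\zeta+\frac{C_0^2}{C_1}+\frac{C_0^2}{\beta\omega}.$$

Choosing first $\zeta$ and $C_1$, and then $\beta_0$, makes this as small as we wish.

*Step 4: a wave supplies a nearly flat cross-section.* Consider a time at which $u$ is admissible, $W\le C_0$ and $\Theta\ge\theta$. Then

$$\int_0^\ell|\bar u_x|\,dx\ge2\theta,\qquad L\int_0^\ell\bar u_x^2\,dx\le\|u_x\|^2\le C_0. \tag{10}$$

The set $X=\{x:|\bar u_x|\ge\theta/\ell\}$ contributes at least $\theta$ to the first integral. By the Cauchy-Schwarz inequality, $|X|\ge2m$, where $m=L\theta^2/(2C_0)$. On $X$ we have $\rho_+\ge\theta/\ell$.

If the non-regular cross-sections in $X$ have measure at least $m$, Lemma 2(b) gives

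$$Q\ge Q_0:=\frac{m\theta^2}{4L\ell^2}.$$

Otherwise the regular cross-sections have measure at least $m$. Lemma 2(a) then gives $\min e\le L^2D_y/m$, and (5) yields

$$\|u_y\|^2\le\Big(\frac{\ell L^2}{m\beta}+\frac{|\Omega|}{\sqrt\beta}\Big)Q .$$

For sufficiently large $\beta_0$ we obtain, in both cases,

$$Q\ge\min\{Q_0,\ (M+\epsilon)\|u_y\|^2\}. \tag{11}$$

*Step 5: proof of (ii).* By (10), $\|u_x\|^2\ge4L\theta^2/\ell$ for large $t$. Since $\|u_y\|^2\le C_0$,

$$\|u_y\|^2\le\Big(1+\frac{C_0\ell}{4L\theta^2}\Big)\min\{\|u_x\|^2,\|u_y\|^2\}.$$

Dropping $Q$ in (4) and integrating gives

$$\limsup_{t\to\infty}E\le\frac{2(M+\epsilon)}{1-\mathrm e^{-2\epsilon}}\,\limsup_{t\to\infty}\int_t^{t+1}\|u_y\|^2dt' .$$

By Step 3 we can increase $\beta_0$, independently of the solution, so that $(M+\epsilon)E\le Q_0$ for all large $t$. From then on, (11) and (4) give $\dot E\le-2\epsilon E$. ∎

### 3.5. Wave propagation after suppression

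A strongly forced medium could be nearly flat and still behave differently from the free one. The next estimate excludes this.

**Proposition 3.** *In either geometry, let $\beta,\eta\ge0$. Let $(U,V)$ solve the uncontrolled one-dimensional system, with the same conditions in $x$ and with data $(\bar u,\bar v)$ at time $s$. Then, for $t\ge s$,*

$$Z(t):=\|u-U\|^2+\frac{\|v-V\|^2}{\epsilon k_g}\le C(\beta,L)\,\mathrm e^{(4M+2)(t-s)}E(s).$$

*Proof.* First let $\eta>0$, and set

$$H(p,w)=\frac{w^2}{\sqrt{w^2+\eta^2}}\arctan\frac p{\sqrt{w^2+\eta^2}} .$$

Direct calculation gives $\partial_pH(\nabla u)=A_{11}$, $|H|\le\pi|w|/2$ and $|\partial_wH|\le\pi+\tfrac12$. With $w=u_y$,

$$K[u]=\partial_x\big(H(\nabla u)\big)+(2A_{12}-\partial_wH)\,w_x+A_{22}\,w_y .$$

The last two terms are bounded together by $6|\nabla w|$. The function $H(\nabla u)$ is periodic in the ring and vanishes at both ends of the paced channel. Integrating by parts and using $\|w\|\le(L/\pi)\|\nabla w\|$, we find

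$$\Big|\int K[u]\,\varphi\Big|\le C_L\|\nabla u_y\|\,\|\varphi\|_{H^1},\qquad C_L=6+\tfrac L2, \tag{12}$$

for all $\varphi\in H^1$, periodic in the ring. Dominated convergence extends (12) to $\eta=0$.

Test the difference of the two systems with $u-U$ and $(v-V)/(\epsilon k_g)$. By (12) and Young's inequality,

$$\tfrac12\dot Z\le(M+1)Z+\tfrac14\beta^2C_L^2\|\nabla u_y\|^2 .$$

Inequality (4) implies $\tfrac12\dot E+\|\nabla u_y\|^2\le ME$, so $\int_s^t\|\nabla u_y\|^2\le\tfrac12\mathrm e^{2M(t-s)}E(s)$. Finally, $Z(s)$ is bounded by (7). Gronwall's inequality completes the proof. ∎

Under Theorem 1 or Theorem 2(ii), the controlled medium therefore follows the free one-dimensional dynamics on every window $[s,s+T]$ of fixed length, with an error exponentially small in $s$.

## 4. Conclusions

We have proved that feedback by the curvature field suppresses spiral turbulence in the FitzHugh-Nagumo model. In a paced channel, an explicit gain flattens every solution exponentially fast. In a ring, the same holds at large gain for every solution that keeps a prescribed longitudinal amplitude. The feedback needs neither a reference wave nor a measurement of the inhibitor, and the proofs use no eikonal or sharp-interface approximation.

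The law (2) asks more of the experimenter than that of [1]. It uses the whole activator field and acts additively on the activator, without delay or amplitude limit. Our theorems do not cover the single-line law of [1], or the Oregonator model, in which light acts on the inhibitor.

The gain in Theorem 2 comes from a compactness argument and is not explicit. The gain in Theorem 1 is a worst-case bound, about $8\times10^8$ for the kinetics and domain size of [1], far above the local value $1.1$ of Proposition 2. Whether global suppression holds with a gain independent of the channel length remains open.

## Appendix A. Existence of solutions

Let $\beta>-1$ and $u_0,v_0\in H^1$. In the ring the data are periodic and we set $g=0$. In the paced channel we require $u_0=g(0)$ at the inlet. Put $\tilde u=u-g$ and $R=f(u)-v-\dot g$. The activator equation reads

$$\tilde u_t=(I+\beta A):S+R,\qquad I+\beta A\ge c_\beta I,\quad c_\beta=\min\{1,1+\beta\}.$$

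*The case $\eta>0$.* Use Galerkin approximations for $(\tilde u,v)$ built from Laplace eigenfunctions. Lemma 1 gives

$$\int\big((I+\beta A):S\big)\Delta u\ge c_\beta\|\Delta u\|^2 .$$

Also $\|K[u]\|\le\|\Delta u\|$ and $\|R\|\le C_T(1+\|\tilde u\|+\|v\|)$ on $[0,T]$. Testing with $\tilde u-\Delta\tilde u$ and $v-\Delta v$, and then using the equations, yields bounds in

$$L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).$$

These bounds are independent of $\eta$ and of the Galerkin dimension. By the Aubin-Lions lemma, along a subsequence the functions and their gradients converge in $L^2$ and almost everywhere, while the Hessians converge weakly. Since $A$ is bounded and continuous, the limit solves (1).

*The case $\eta=0$.* Let $(u^\eta,v^\eta)$ be the solutions just constructed, and pass to a limit $(u,v)$ in the same sense as $\eta\to0$. On $\{\nabla u\ne0\}$ the matrices $A$ converge almost everywhere, so the feedback terms converge weakly there to $K[u]$. On the space-time set $\Sigma=\{\nabla u=0\}$ we have $K[u]=0$ almost everywhere. It remains to show that $D^2u^\eta\to0$ in $L^1(\Sigma)$.

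Let $F(z)=(s^2+|z|^2)^{1/2}$ with $0<s\le1$. The chain rule, justified by mollification in time, and Lemma 1 with $B=F''$ give

$$\frac d{dt}\int F(\nabla u^\eta)+\int\operatorname{tr}\big(F''S(I+\beta A)S\big)=-\int R\;\nabla\cdot F'(\nabla u^\eta),$$

where all quantities refer to $u^\eta$. No boundary term arises, because $F'(\nabla u^\eta)$ is tangent to the no-flux boundaries and $\tilde u$ vanishes at the inlet. Since $|F'|\le1$, integration by parts and the trace theorem bound the right-hand side by $C\|R\|_{H^1}$. For $|z|\le s$ we have $F''(z)\ge2^{-3/2}s^{-1}I$. Hence

$$\iint_{\{|\nabla u^\eta|\le s\}}|D^2u^\eta|^2\le Cs,$$

with $C$ independent of $s$ and $\eta$. The measure of $\Sigma\cap\{|\nabla u^\eta|>s\}$ tends to zero, so

$$\limsup_{\eta\to0}\|D^2u^\eta\|_{L^1(\Sigma)}\le C\sqrt s .$$

Letting $s\to0$ proves the claim. In both cases, a diagonal argument in $T$ gives a global solution.

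## Appendix B. Proof of Proposition 1

The derivatives $\phi=U'$ and $\psi=V'$ satisfy $\mathcal H\phi=\psi$ and $\mathcal G\psi=-\epsilon k_g\phi$. At infinity, solutions proportional to $\mathrm e^{-\mu\xi}$ require

$$\big(\mu^2-c\mu+f'(0)\big)\big(\sigma\mu^2-c\mu-\epsilon\big)=-\epsilon k_g .$$

For $0\le\operatorname{Re}\mu\le c/2$ and $\sigma\le2$, both factors have negative real part, so their product cannot be a negative real number. There are thus no roots in this strip. By the persistence of exponential dichotomies, $\phi$, $\psi$ and their derivatives decay exponentially at $-\infty$, and at a rate greater than $c/2$ at $+\infty$. Hence $\hat\phi=\mathrm e^{c\xi/2}\phi$ and $\hat\psi=\mathrm e^{c\xi/2}\psi$ lie in $H^2$. Also $\hat\psi\ne0$, because the pulse is nonconstant.

Conjugation by $\mathrm e^{c\xi/2}$ turns $\mathcal H$ and $\mathcal G$ into

$$\hat{\mathcal H}=\partial_\xi^2+f'(U)-\frac{c^2}4,\qquad\hat{\mathcal G}=\sigma\partial_\xi^2+(1-\sigma)c\,\partial_\xi-\epsilon-\frac{(2-\sigma)c^2}4 .$$

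Therefore

$$\langle\hat{\mathcal H}\hat\phi,\hat\phi\rangle=\langle\hat\psi,\hat\phi\rangle=-\frac{\langle\hat\psi,\hat{\mathcal G}\hat\psi\rangle}{\epsilon k_g}>0 .$$

The self-adjoint operator $\hat{\mathcal H}$ has negative essential spectrum, so it has an eigenvalue $\mu_0>0$. Its eigenfunction decays at every rate below $(\mu_0+c^2/4-f'(0))^{1/2}$, which exceeds $c/2$. Thus $\mu_0$ is also an $L^2$ eigenvalue of $\mathcal H$. It is isolated and of finite multiplicity, because $\mathcal H$ is a relatively compact perturbation of $\partial_\xi^2+c\partial_\xi+f'(0)$.

Let $s=(1+\beta)k^2\in(0,\mu_0/2]$. After rescaling the second component, $\mathcal L_k+s$ becomes

$$\begin{pmatrix}\mathcal H&0\\ \epsilon k_gk&\mathcal G-\sigma k^2+s\end{pmatrix}+\begin{pmatrix}0&-1/k\\0&0\end{pmatrix}.$$

Fix a circle about $\mu_0$, of radius less than $\mu_0/2$, that separates it from the remaining spectrum of $\mathcal H$. On and inside this circle, the resolvent of $\mathcal G-\sigma k^2+s$ has norm at most $1/(\sigma k^2)$. The triangular operator therefore has the eigenvalue $\mu_0$, and its resolvent on the circle is bounded uniformly in $s$ and in $k\ge1$.

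The perturbation has norm $1/k$. For $k\ge k_0$ it consequently leaves the rank of the Riesz projection unchanged, and $\mathcal L_k+s$ has an eigenvalue $\lambda$ inside the circle. Then $\lambda-s$ is an eigenvalue of $\mathcal L_k$ with positive real part. ∎

## References

[1] S. Molnos, J. Löber, J. F. Totz and H. Engel, Control of transversal instabilities in reaction-diffusion systems, arXiv:1501.03769; published as S. Totz et al., *New J. Phys.* **20** (2018) 053034.

[2] Y. Kuramoto, Instability and turbulence of wavefronts in reaction-diffusion systems, *Prog. Theor. Phys.* **63** (1980) 1885.

[3] V. S. Zykov, A. S. Mikhailov and S. C. Müller, Wave instabilities in excitable media with fast inhibitor diffusion, *Phys. Rev. Lett.* **81** (1998) 2811.

[4] P. Carter, A. Doelman, K. Lilly, E. Obermayer and S. Rao, Criteria for the (in)stability of planar interfaces in singularly perturbed 2-component reaction-diffusion equations, arXiv:2207.05128.

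[5] T. Kapitula, Multidimensional stability of planar travelling waves, *Trans. Amer. Math. Soc.* **349** (1997) 257.

[6] B. de Rijk and J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832.

[7] Y. Smagina and M. Sheintuch, Controlling stationary fronts in two-dimensional reaction-diffusion systems, arXiv:math/0505494; Elimination of spiral waves in 2D excitable media by feedback control, arXiv:1410.0506.

[8] J. Löber, S. Martens and H. Engel, Shaping wave patterns in reaction-diffusion systems, arXiv:1405.4321.

[9] A. Azouani and E. S. Titi, Feedback control of nonlinear dissipative systems by finite determining parameters: a reaction-diffusion paradigm, *Evol. Equ. Control Theory* **3** (2014) 579.

[10] T. Berger, T. Breiten, M. Puche and T. Reis, Funnel control for the monodomain equations with the FitzHugh-Nagumo model, arXiv:1912.01847.

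[11] E. Conway, D. Hoff and J. Smoller, Large time behavior of solutions of systems of nonlinear reaction-diffusion equations, *SIAM J. Appl. Math.* **35** (1978) 1.

[12] S. Osher and J. A. Sethian, Fronts propagating with curvature-dependent speed, *J. Comput. Phys.* **79** (1988) 12.

[13] J. M. Ball, J. C. Currie and P. J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, *J. Funct. Anal.* **41** (1981) 135.

[14] H. Koch, Y. R.-Y. Zhang and Y. Zhou, An asymptotic sharp Sobolev regularity for planar infinity harmonic functions, *J. Math. Pures Appl.* **132** (2019) 457.

[15] H. Dong, F. Peng, Y. R.-Y. Zhang and Y. Zhou, Second order regularity for elliptic and parabolic equations involving p-Laplacian via a fundamental inequality, arXiv:1908.01547.

[16] M. Bär, A. Hagberg, E. Meron and U. Thiele, Stratified spatiotemporal chaos in anisotropic reaction-diffusion systems, arXiv:patt-sol/9908008.

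[17] J. Prüss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, *J. Differential Equations* **246** (2009) 3902; arXiv:0807.1539.
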